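# Fractional Vortices as Unconstrained Ground States of Rotating Spin-2 Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 1/3-vortex is the ground state of a rotating $F=2$ condensate when all five spin components are free and no spatial symmetry is imposed. In a two-dimensional harmonic trap this holds in an interval of rotation frequencies at every strength of the density interaction, provided that the spin-spin coupling $\beta>0$ is weak and the singlet coupling satisfies $\gamma\ge\beta$. The ground state is unique up to symmetries. The interval is governed by two linear inequalities between overlap integrals, which we solve in closed form for weakly interacting pancake and cigar shaped clouds. For $\gamma\le0$, the sign reported for $^{87}$Rb, the vortex is never the ground state, but an explicit shift of three sublevels restores it.

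---

A superfluid responds to slow rotation by admitting vortices, and the structure of its order parameter decides which ones are available. In a scalar condensate the phase winds by a multiple of $2\pi$. In a spinor condensate part of the winding can be exchanged for a spin rotation, so that fractional vortices become possible [1].

The cyclic phase of spin-2 atoms [2] supports vortices with one third of the usual phase winding [3,4]. Their charges do not commute, which affects their collisions and braiding [5]. Line defects in this phase have now been prepared in the laboratory [6].

Less is known about whether such a vortex can be an equilibrium state. Huhtamäki, Simula, Kobayashi, and Machida [7] found numerically that the 1/3-vortex has the lowest energy in an interval of rotation frequencies when only the sublevels $m=2$ and $m=-1$ may be populated. A later study also used a two-component reduction [8]. The five-component calculations of Ref. [9] compare a list of axisymmetric states that does not include the 1/3-vortex, and Ref. [10] concerns lattices. Rigorous results exist for rotating gases with spin-independent interactions [11] and for nonrotating ferromagnetic condensates [12]. In this paper we compare the 1/3-vortex with all five-component states and give what is, to our knowledge, the first proof that it is a ground state.

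We use radial oscillator units, normalize the order parameter $\psi=\sum_m\psi_m|m\rangle$ to unity, and absorb the atom number into the couplings. By a 1/3-vortex we mean, as in Ref. [7], a state

$$\psi=g_0\,|{-1}\rangle+g_1e^{i\varphi}\,|2\rangle, \tag{1}$$

where $g_0$ and $g_1$ are independent of the azimuthal angle $\varphi$ and positive off the axis. One circuit of the axis amounts to a phase change of $2\pi/3$ and a spin rotation through $2\pi/3$. A ground state is a global minimizer of the mean-field energy [2]

$$E=\int d\mathbf r\left[\psi^\dagger(h-\Omega L_z)\psi+\frac\alpha2n^2+\frac\beta2|\mathbf F|^2+\frac\gamma2|\Theta|^2\right]. \tag{2}$$

Here $h=-\frac12\nabla^2+V$ with an axisymmetric harmonic potential $V$, $0<\Omega<1$, and $\alpha,\beta>0$. The densities are $n=\psi^\dagger\psi$, $\mathbf F=\psi^\dagger\mathbf S\psi$, and $\Theta=\theta(\psi,\psi)$, where $\theta(\zeta,\eta)=\sum_m(-1)^m\zeta_m\eta_{-m}$. The energy is invariant under global phase changes, spin rotations, and spatial rotations about the axis.

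Our criterion refers to an auxiliary problem. Let $E_0$ be the energy at $\beta=\gamma=0$. Minimize it over states of the form (1), allowing either profile to vanish, and call the optimal profiles $f_0,f_1\ge0$. Put $\rho=f_0^2+f_1^2$ and

$$A=\int f_0^4\,d\mathbf r,\qquad B=\int f_1^4\,d\mathbf r,\qquad C=\int f_0^2f_1^2\,d\mathbf r. \tag{3}$$

Let $\epsilon_j$ be the lowest level of $h+\alpha\rho$ with angular momentum $j$, and let $\mu$ be the chemical potential. For $j=0,1$, optimality requires $\epsilon_j-j\Omega\ge\mu$. If $f_j\neq0$, equality holds and $f_j$ is the corresponding positive eigenfunction.

The auxiliary energy is convex in $(f_0^2,f_1^2)$ and strictly convex in $\rho$, so $\rho$ is unique. Its value on the axis fixes the amplitude of $f_0$. Hence the pair $(f_0,f_1)$ is unique and, by compactness, continuous in $\Omega$. The two conditions that matter are

$$f_0\ne0,\quad f_1\ne0,\quad \epsilon_j-j\Omega>\mu\ \text{ for all }j\ge2, \tag{4}$$

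$$B<C,\qquad A+2B<6C. \tag{5}$$

We establish the following.

(i) In two or three dimensions, suppose that (4) and (5) hold. Then there is $\beta_0>0$, locally uniform in $\Omega$, such that for $0<\beta<\beta_0$ and every $\gamma\ge\beta$ the ground state of (2) is unique up to symmetries and has exactly the form (1).

(ii) Given (4), both inequalities are sharp. For small $\beta$, no state (1) is a ground state if $A+2B>6C$, whatever the value of $\gamma$. The same is true if $B>C$ and $\gamma=\beta$.

(iii) In the two-dimensional trap, for **every** $\alpha>0$, conditions (4) and (5) hold on a nonempty open interval of $\Omega$.

We begin with (i). By (4) and $\epsilon_{-j}=\epsilon_j$, the operator $H=h-\Omega L_z+\alpha\rho-\mu$ is nonnegative, and its kernel is spanned by $f_0$ and $f_1e^{i\varphi}$. Every normalized five-component state satisfies

$$E_0[\psi]=\mu-\frac\alpha2\int\rho^2+\int\psi^\dagger H\psi+\frac\alpha2\int(n-\rho)^2 . \tag{6}$$

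The minimizers of $E_0$ are therefore exactly the states

$$\psi=f_0\,\zeta+f_1e^{i\varphi}\,\eta,\qquad \zeta^\dagger\zeta=\eta^\dagger\eta=1,\quad\zeta^\dagger\eta=0. \tag{7}$$

This convexity argument follows Seiringer [11]. The states (7) form a compact manifold $\mathcal M$ of dimension 16. On it the spin energy is $\beta Q/2$, where, with $\kappa=\gamma/\beta$,

$$\begin{aligned}Q={}&A\left(|\zeta^\dagger\mathbf S\zeta|^2+\kappa|\theta(\zeta,\zeta)|^2\right)+B\left(|\eta^\dagger\mathbf S\eta|^2+\kappa|\theta(\eta,\eta)|^2\right)\\&+2C\left(\zeta^\dagger\mathbf S\zeta\cdot\eta^\dagger\mathbf S\eta+|\zeta^\dagger\mathbf S\eta|^2+2\kappa|\theta(\zeta,\eta)|^2\right).\end{aligned} \tag{8}$$

Since $\Theta$ vanishes for the state (1), increasing $\gamma$ can only raise the energy of its competitors. It suffices to prove (i) for $\kappa=1$.

Represent a spinor by a complex symmetric traceless $3\times3$ matrix, with $n=\mathrm{Tr}\,\psi\psi^\dagger$, as in $d$-wave pairing [13,4]. Then

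$$|\mathbf F|^2+|\Theta|^2=6\,\mathrm{Tr}(\psi\psi^\dagger)^2-2n^2. \tag{9}$$

Indeed, the quartic invariants are spanned by $n^2$, $|\mathbf F|^2$, and $|\Theta|^2$, and both sides take the values $4,1,1$ on $|2\rangle,|1\rangle,|0\rangle$. Introduce the unit-trace matrices $P=\zeta\zeta^\dagger$ and $R=\eta\eta^\dagger$, and set

$$X=\mathrm{Tr}P^2-\tfrac12,\qquad Y=\mathrm{Tr}R^2-1,\qquad Z=\mathrm{Tr}\,PR.$$

Symmetry of $\zeta$ and $\eta$ gives $\mathrm{Tr}\,\zeta^\dagger\zeta\eta^\dagger\eta=Z$. Integrating (9) over the state (7) thus yields

$$Q=A+4B-4C+6\,(AX+BY+4CZ). \tag{10}$$

Because $AB\ge C^2$, the inequalities (5) imply $A>B$. The point $(A/C,B/C)$ then lies in the interior of the quadrilateral with corners $(0,0)$, $(6,0)$, $(4,1)$, and $(1,1)$. We show that the bracket in (10) is nonnegative at each corner. At $(0,0)$ this is the statement $Z\ge0$. At $(4,1)$ it is $\mathrm{Tr}(2P+R)^2\ge3$, which holds because $\mathrm{Tr}(2P+R)=3$.

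At $(1,1)$, let $\lambda_i$ and $\nu_i$ be the eigenvalues of $P$ and $R$ in opposite orders, so that $Z\ge\sum\lambda_i\nu_i$ [14]. It is enough to show that any two probability vectors obey

$$\sum_i(\lambda_i+\nu_i)^2+2\sum_i\lambda_i\nu_i\ge\tfrac32 .$$

At fixed sums $\lambda_i+\nu_i$ the left side is concave. It is smallest at a vertex, where $\lambda_i\nu_i=0$ for at least two indices. Up to relabeling and exchange of the vectors there are two cases. If $\nu=(0,0,1)$, the left side is at least $\frac12(1-\lambda_3)^2+1+4\lambda_3\ge\frac32$. If $\lambda=(1-c,c,0)$ and $\nu=(0,d,1-d)$, it equals $\frac32+2(c+d-\frac12)^2$.

At $(6,0)$ we need $Z\ge t\equiv-3X/2$ and may assume $t>0$. Here the orthogonality of $\zeta$ and $\eta$ enters. By Takagi's factorization [14], a common unitary congruence brings $\zeta$ to the form $\mathrm{diag}(\sqrt{\lambda_i})$ while preserving symmetry, orthonormality, $X$, and $Z$. Then $Z=\sum_{ij}\frac12(\lambda_i+\lambda_j)|\eta_{ij}|^2$. An off-diagonal entry has weight $(1-\lambda_l)/2$, where $l$ is the third index. Since $X\ge\frac32\lambda_l^2-\lambda_l$,

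$$\tfrac12(1-\lambda_l)-t\ge\tfrac12-2\lambda_l+\tfrac94\lambda_l^2>0 .$$

The diagonal of $\eta$ lies in the plane orthogonal to $(\sqrt{\lambda_i})$. On that plane the form $\sum\lambda_i|\eta_{ii}|^2$ has characteristic polynomial $y^2-2e_2y+3e_3$, where $e_2=\sum_{i<j}\lambda_i\lambda_j\le\frac13$ and $e_3=\lambda_1\lambda_2\lambda_3$. We have $t=3e_2-\frac34<e_2$. Schur's inequality of degree four [15], $\sum_{\rm cyc}\lambda_1^2(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\ge0$, reads $6e_3\ge(4e_2-1)(1-e_2)$. It gives $t^2-2e_2t+3e_3\ge t^2/9>0$. Both roots therefore exceed $t$, and $Z\ge t$ follows.

An interior point is a positive combination of all four corners. Hence $Q\ge A+4B-4C$, with equality only if $X=Y=Z=0$. Now $Y=0$ means $\eta=\mathbf e\mathbf e^T$, where $\mathbf e\cdot\mathbf e=0$ by tracelessness. Thus $\eta=|2\rangle$ after a spin rotation. Next, $Z=0$ means $\zeta\mathbf e^*=0$, so that $\zeta=c|{-1}\rangle+d|{-2}\rangle$. Finally, $X=(1-|c|^4)/2$ vanishes only if $d=0$. The minimum of $Q$ is attained precisely on the four-dimensional symmetry orbit of $\psi_*=f_0|{-1}\rangle+f_1e^{i\varphi}|2\rangle$.

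The twelve real directions transverse to this orbit are

$$\zeta\simeq|{-1}\rangle+\sum_{m\ne-1}u_m|m\rangle,\qquad \eta\simeq|2\rangle+v_0|0\rangle-u_2^*|{-1}\rangle+v_{-2}|{-2}\rangle .$$

After normalization, the change of (8) to second order is, for any $\kappa$,

$$\begin{aligned}Q^{(2)}={}&A|2u_0^*+\sqrt6\,u_{-2}|^2+4C|u_0|^2+2C|\sqrt6\,u_1^*+v_0|^2\\&+4(C-B)\left(2|v_0|^2+3|v_{-2}|^2\right)+6(6C-A-2B)|u_2|^2\\&+4(\kappa-1)\left(A|u_1|^2+B|v_{-2}|^2+C|u_{-2}|^2\right).\end{aligned} \tag{11}$$

Under (5) this form is positive definite at $\kappa=1$.

We pass to finite $\beta$ by a Lyapunov-Schmidt reduction [16]. The finite-energy space embeds compactly in $L^2\cap L^4$, so ground states exist and approach $\mathcal M$ in the energy norm as $\beta\to0$. By (6), the second variation of $E_0$ at $\psi\in\mathcal M$ in a direction $\xi$ is $\int\xi^\dagger H\xi+2\alpha\int(\mathrm{Re}\,\psi^\dagger\xi)^2$. It vanishes only for $\xi$ tangent to $\mathcal M$. Since $H$ has discrete spectrum, it is coercive in the normal directions.

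For small $\beta$, the implicit function theorem therefore gives a unique minimum of $E$ on each normal fiber of a fixed invariant neighborhood of $\mathcal M$. Its value is $\min E_0+\frac\beta2[Q+O(\beta)]$, where the remainder is invariant and is $O(\beta)$ together with two derivatives. Every minimizer of this reduced energy lies near the orbit of $\psi_*$, so a symmetry moves it into a small disc normal to the orbit at $\psi_*$. On that disc the reduced energy is strictly convex, by (11). This proves uniqueness up to symmetries. All the constants are locally uniform in $\Omega$.

The disc is preserved by every symmetry that fixes $\psi_*$. Its unique minimizer is then fixed by these symmetries too, so the ground state obeys

$$\psi(\varphi+\vartheta)=e^{i\vartheta(1+S_z)/3}\,\psi(\varphi)\quad\text{for all }\vartheta .$$

Taking $\vartheta=2\pi$ shows that $\psi_1$, $\psi_0$, and $\psi_{-2}$ vanish identically. The remaining two components have windings zero and one, and both are nonzero because $\psi$ is close to $\psi_*$. Replacing their profiles by the moduli does not raise the energy, and the maximum principle makes them positive. This proves (i).

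For (ii), suppose that states of the form (1) are ground states along a sequence $\beta\to0$. They converge to $\psi_*$. Since $E_0$ is minimal on $\mathcal M$, comparison of energies shows that $\psi_*$ minimizes $Q$ among those states (7) that occupy only $m=2,-1$. If $\kappa$ is fixed, it minimizes $Q$ on all of $\mathcal M$. The $u_2$ term of (11) contradicts the first statement when $A+2B>6C$. The $v_{-2}$ term contradicts the second when $B>C$ and $\kappa=1$.

The two thresholds have different origins. The $u_2$ mode moves the vortex off the axis. The modes that soften at $B=C$ populate the empty sublevels and are absent from a two-component calculation. For any fixed $\kappa$, the $v_0$ mode alone destabilizes the vortex once $4B>5C$.

The interval can be found explicitly at weak coupling, for any fixed aspect ratio of the trap. Let $\phi_j$ be the lowest oscillator state with angular momentum $j$, and put $\bar\alpha=\alpha\int|\phi_0|^4$. Let $\alpha\to0$ with $(1-\Omega)/\bar\alpha$ fixed in $(0,\frac12)$. As in lowest-Landau-level treatments of mixtures [17], $f_0^2\to(1-q)|\phi_0|^2$ and $f_1^2\to q|\phi_1|^2$. Here $q$ minimizes $(1-\Omega)q+\frac{\bar\alpha}2(1-q+\frac12q^2)$, so $q=1-2(1-\Omega)/\bar\alpha$. First-order perturbation theory gives

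$$\frac{\epsilon_j-j\Omega-\mu}{\bar\alpha}\to\frac{j(1-q)}2+2^{-j}\left[1+\frac{(j-1)q}2\right]-1+\frac q2 .$$

This equals $(2-3q)/8$ for $j=2$ and $(5-7q)/8$ for $j=3$. Dropping the positive potential $\alpha\rho$ gives the limiting lower bound $1-3q/2$, uniformly in $j\ge4$. Thus (4) holds for $0<q<2/3$. Since $A:B:C\to2(1-q)^2:q^2:q(1-q)$, the inequalities (5) become

$$\frac{5-\sqrt5}{10}<q<\frac12,\qquad\text{that is,}\qquad\frac14<\frac{1-\Omega}{\bar\alpha}<\frac{5+\sqrt5}{20}. \tag{12}$$

The interval contains the cyclic population $q=1/3$.

We now turn to (iii), where the profiles are not known explicitly. The plan is to follow the auxiliary problem upward in $\Omega$ and to show that it reaches the region (5) before a third orbital is occupied. As in level-ordering theorems for linear potentials [18], we work with logarithmic derivatives.

Let $\Omega_1$ be the value of $\epsilon_1-\epsilon_0$ in the vortex-free scalar condensate. Then $f_1=0$ for $\Omega\le\Omega_1$ and $f_1\neq0$ for $\Omega>\Omega_1$. Consider $\Omega\ge\Omega_1$ with $f_0\ne0$. With primes denoting derivatives in $x=\Omega r^2$, the profiles satisfy $K_0f_0=K_1f_1=0$, where

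$$K_j=-2\,\partial_x\,x\,\partial_x+W+\frac{j^2}{2x}-j,\qquad W=\frac{x}{2\Omega^2}+\frac{\alpha\rho-\mu}{\Omega}.$$

It is useful to write

$$U\equiv W-\frac x2+1=\frac\alpha\Omega(\rho-\ell),\qquad \ell(x)=\frac{\mu-\Omega}\alpha-bx,\qquad b=\frac{1-\Omega^2}{2\alpha\Omega}.$$

We also define

$$\begin{gathered}p=-\frac{2f_0'}{f_0},\qquad \tau=\frac{f_1^2}{f_0^2},\qquad \sigma=\frac{x\tau'}\tau,\qquad\delta=1-\sigma,\\ s=\frac\tau x,\qquad a=s(0),\qquad k=\frac s{1+\tau},\qquad w=f_0^4 .\end{gathered}$$

The function $\sigma$ depends only on the shape of $f_1$, so it is defined at $\Omega_1$ as well, through the positive null function of $K_1$. It satisfies $\sigma(0)=1$. By elliptic regularity all these functions are smooth on $x\ge0$ and, with their derivatives, locally uniformly continuous in $\Omega$. The profiles decay exponentially in $x$.

The equations for $f_0$ and $f_1$ become

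$$W=\tfrac12xp^2-xp'-p,\qquad \sigma'=\frac{1-\sigma^2}{2x}-1+p\sigma . \tag{13}$$

Direct differentiation then gives

$$(f_0f_1\sigma)'=f_0f_1\left(\tfrac1{2x}-1\right), \tag{14a}$$

$$(\sqrt x\,f_0f_1\delta)'=\sqrt x\,f_0f_1(1-p), \tag{14b}$$

$$\left(x(1-p)f_0e^{-x/2}\right)'=Uf_0e^{-x/2}, \tag{14c}$$

$$(x^2f_0^2p')'=xf_0^2\left(\tfrac12p^2-W'\right), \tag{14d}$$

and

$$-\rho'=f_0^2\,[p(1+\tau)-\sigma s],\qquad\frac{\rho''}\rho=p^2-p'-k(1+p\sigma)+\frac{k\delta^2}{2x}. \tag{15}$$

Two signs follow immediately. By (14a), $f_0f_1\sigma$ rises from zero and then falls back to zero, so $\sigma>0$ and $\tau$ increases. Also $p\ge0$. Otherwise there would be a bounded interval on which $xf_0'$ is positive and at whose ends it vanishes. On this interval $\rho$ and hence $W$ increase, whereas $2(xf_0')'=Wf_0$ would require $W$ to pass from positive to negative values.

The property that we propagate in $\Omega$ is

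$$p(0)<1,\qquad \sigma(x)<1\ \text{ for all }x>0. \tag{16}$$

For $\Omega>\Omega_1$ it implies (4), because (13) gives

$$K_j\left(f_0\tau^{j/2}\right)=\frac{j(j-1)(1-\sigma^2)}{2x}\,f_0\tau^{j/2}>0\qquad(j\ge2).$$

Pairing this with the positive ground state of $K_j$ shows that its eigenvalue $(\epsilon_j-j\Omega-\mu)/\Omega$ is positive.

Property (16) is open in $\Omega$. If $U$ has a fixed sign beyond some point, then by (14c) and (14b), $p-1$ and $\delta$ have the same sign there. For $\Omega\ge1$ the function $U$ is eventually negative, since $\mu>1$. Hence $\sigma\le1$ forces $\Omega<1$. For $\Omega<1$ we have $U>0$ wherever $\ell<0$, so $\delta>0$ at large $x$, locally uniformly in $\Omega$. Near the origin, $\delta>0$ follows from $p(0)<1$ and (14b). Continuity covers the compact range in between.

Property (16) holds at $\Omega_1$, where $s=k=0$. To see this, suppose that $p'\le0$ somewhere, and let $x_1\ge0$ be the first such point. By (14d), $G=W'-p^2/2$ is nonnegative at $x_1$. Wherever $p'\le0$,

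$$G'=(\alpha/\Omega)\,\rho\,(p^2-p')-pp'\ge0 .$$

Moreover, either $p(x_1)>0$ and $G'(x_1)>0$, or $p(x_1)=0$ and $G(x_1)=1/(2\Omega^2)$. Together with (14d), this keeps $G>0$ and $p'<0$ for all $x>x_1$. Then $x^2f_0^2p'$ is negative and decreasing, so $p'\to-\infty$, in conflict with $p\ge0$. Thus $p$ is strictly increasing. The right side of (14b) has zero integral, so it changes sign exactly once, from positive to negative, and (16) follows.

The main step is to show that (16) cannot be lost while $a\le3/5$. Assume only

$$p(0)\le1,\qquad\sigma\le1,\qquad a\le\tfrac35 .$$

Then $b>0$, $s$ is nonincreasing, and $k\le a/(1+ax)$. Let $x_0\ge0$ be any point with $\sigma(x_0)=1$, the origin included. If $x_0>0$, then $\sigma'=0$ and $\sigma''\le0$ there, so $p=1$ and $p'\le0$ by (13). In all cases $x(1-p)=0$ and $U\ge0$ at $x_0$.

Equation (13) gives $(w\sigma^2)'=w\sigma[(1-\sigma^2)/x-2]$. Integrating the derivatives of $w\sigma^2/2$ and $w\sigma^2(\tau/2+s/4)$, we obtain

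$$\int_{x_0}^\infty w\,dx=\frac{w(x_0)}2+\int_{x_0}^\infty w\delta\left[1+\frac{\sigma(1+\sigma)}{2x}\right]dx, \tag{17a}$$

$$\int_{x_0}^\infty w\tau\,dx=\left[w\left(\frac\tau2+\frac s4\right)\right]_{x=x_0}+\int_{x_0}^\infty w\delta\left[\tau+\frac{\sigma s}{4x}\right]dx. \tag{17b}$$

Furthermore, $(x(1-p)f_0^2)'=f_0^2[U+\frac12x(1-p)^2]$ shows that $\int_{x_0}^\infty f_0^2(\rho-\ell)\,dx\le0$. For any $\Lambda>0$ we have $2f_0^2\ell\le\Lambda w+\ell_+^2/\Lambda$, where $\ell_+=\max(\ell,0)$. Since $\ell(x_0)\le\rho(x_0)$, it follows that

$$\int_{x_0}^\infty w\,(2+2\tau-\Lambda)\,dx\le\frac{\rho(x_0)^3}{3b\Lambda}.$$

Choose $\Lambda=1+\tau(x_0)+s(x_0)/2$ and insert (17). The boundary terms sum to $\Lambda w(x_0)/2$, and the terms containing $\delta$ have a nonnegative sum. The latter is clear if $\Lambda\le2$. If $\Lambda>2$, then $x_0>1$, the bracket in (17a) is at most 2, and $\Lambda-2<\tau$. We conclude that

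$$b\le\frac{2\rho}{3(1+k/2)^2}<(1-k)\rho\qquad\text{at }x_0, \tag{18}$$

because $(1-k)(1+k/2)^2\ge0.676$ for $k\le3/5$. In particular, $b<(1-a)\rho(0)$. If also $p(x_0)=1$, the right side of (18) equals $-\rho'(x_0)$, and therefore

$$W'(x_0)<\tfrac12 . \tag{19}$$

This excludes $p(0)=1$, for then (14d) and (19) would give $p'(0)>0$, and (14b) would give $\delta<0$ near the origin.

It also excludes $x_0>0$. By (14d) and (19), $p'<0$ immediately to the left of such a point. Let $(x_1,x_0)$ be the largest interval with $p'<0$. On it $p>1$, so $x_1>0$ and $p'(x_1)=0$. Equation (14d) then gives $W'(x_1)\ge p(x_1)^2/2>1/2$, which means $-\rho'(x_1)<b$. There are two cases.

If $a/(1+ax_1)<1/2$, then $k<1/2$ on $[x_1,x_0]$, and (15) gives $\rho''>0$ there. Hence $W'(x_0)>W'(x_1)>1/2$, contradicting (19).

Otherwise $x_1\le2-1/a\le1/3$. In this range

$$(\ln w\sigma^2)'=-2+\frac\delta\sigma\left(\frac{1+\sigma}x-2\right)\ge-2,$$

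so $f_0^2\ge\rho(0)e^{-x}$. The function $e^{-x}(1-a+ax)$ increases up to $x=2-1/a$. Using $p(x_1)\ge1$ in (15), we find

$$-\rho'(x_1)\ge\rho(0)\,e^{-x_1}(1-a+ax_1)\ge(1-a)\rho(0)>b,$$

which is again a contradiction. The weak inequalities thus imply (16).

Now let $[\Omega_1,\Omega_2)$ be the largest interval on which $f_0\ne0$, $a<3/5$, and (16) hold. On it $\Omega<1$ and $f_1^2\le\frac35xf_0^2$. The last bound passes to the limit, so $f_0\ne0$ at $\Omega_2$. By the preceding argument (16) holds at $\Omega_2$ as well. Since it is an open property, the interval can end only because $a=3/5$. Condition (4) therefore holds throughout $(\Omega_1,\Omega_2]$.

It remains to locate the region (5) in this range. We prove that throughout it

$$\frac CA>\frac{7a}{20},\qquad AB\le\frac{36}{13}\,C^2. \tag{20}$$

For the first bound, (13) gives $(x\sqrt s\,\delta)'=x\sqrt s\,(1-p\sigma)\le x\sqrt a$. Hence $\sqrt s\,\delta\le\sqrt a\,x/2$, and $s'=-s\delta/x$ yields $\sqrt{s/a}\ge1-x/4$. For $x\le1$ it follows that

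$$s/a\ge1-\frac x2,\qquad\frac\delta x\le\frac2{4-x}\le\frac12+\frac x6 .$$

For $x\ge1$, monotonicity of $\tau$ gives $\tau/a\ge9/16$. Taking $x_0=0$ in (17) and using $\sigma\le1$ and $s\le a$, we obtain

$$\int_0^\infty w\left(\frac\tau a-\frac7{20}\right)dx\ge\frac3{40}\,w(0)-\int_0^\infty w\,\delta\,D\,dx,$$

where

$$D=\frac7{20}\left(1+\frac1x\right)-\frac sa\left(x+\frac1{4x}\right).$$

For $x\ge1$ we have $D\le\frac7{20}(1+x^{-1})-\frac9{16}(1+\frac14x^{-2})$. This expression decreases from the value $-1/320$ at $x=1$. For $x\le1$ we have $xD\le\frac1{10}-\frac x{40}+\frac12x(1-x)^2$, and this bound is positive. Since $w\le w(0)$,

$$\frac1{w(0)}\int_0^\infty w\,\delta\,D\,dx\le\int_0^1\left(\frac12+\frac x6\right)\left[\frac1{10}-\frac x{40}+\frac{x(1-x)^2}2\right]dx=\frac{107}{1440}<\frac3{40}.$$

This is the first bound in (20).

For the second, let $\langle\cdot\rangle$ be the normalized average with weight $w\,dx$, so that $C/A=\langle\tau\rangle$ and $B/A=\langle\tau^2\rangle$. Put $c=\langle\tau\rangle/\langle x\rangle$. Because $s$ decreases, $\tau-cx$ changes sign once, from positive to negative, at some $x_c$. Because $\tau+cx$ increases,

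$$\langle\tau^2\rangle-c^2\langle x^2\rangle=\left\langle(\tau-cx)(\tau+cx-2cx_c)\right\rangle\le0 .$$

Hence $AB/C^2\le\langle x^2\rangle/\langle x\rangle^2$. Next put $y=x^2-2x$. Integrating $(w\delta y)'$ gives

$$\langle y\rangle=\langle py\rangle+\langle p\delta y\rangle+\left\langle\delta\left(\delta-x-\tfrac12x\delta\right)\right\rangle .$$

The last term is nonpositive because $\delta\le x$. Integration by parts with $w'=-2pw$ gives $\langle py\rangle=\langle x\rangle-1$. From $\delta y\le x^3/8$ we likewise get $\langle p\delta y\rangle\le\frac3{16}\langle x^2\rangle$. Therefore

$$\tfrac{13}{16}\langle x^2\rangle\le3\langle x\rangle-1\le\tfrac94\langle x\rangle^2,$$

which is the second bound in (20).

The ratio $C/A$ vanishes at $\Omega_1$ and exceeds $21/100$ at $\Omega_2$. At some intermediate frequency it equals $21/100$. There (20) gives $B<0.123A<C$ and $A+2B<1.246A<6C$. Both inequalities (5) hold at that frequency and, by continuity, on an interval around it. This proves (iii).

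Finally, we discuss $^{87}$Rb, for which Ref. [7] adopted $\beta=\alpha/100$ and $\gamma=-\alpha/187$ from the measurements of Ref. [19]. If only $m=2,-1$ may be populated, the energy does not depend on $\gamma$. Statements (i) and (iii) then prove, for weak $\beta$, the existence of the stability interval found numerically in Ref. [7].

Without this constraint the sign of $\gamma$ matters. In the state (1), replace $|{-1}\rangle$ and $|2\rangle$ by the orthonormal cyclic spinors $\mathrm{diag}(1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})/\sqrt3$. This leaves $E_0$ unchanged and gives $|\Theta|=2g_0g_1$ and, by (9), $\mathbf F=0$. The energy changes by

$$-\frac\beta2\int(2g_1^2-g_0^2)^2+2\gamma\int g_0^2g_1^2 .$$

For $\gamma\le0$ this is negative. The 1/3-vortex is then not the ground state for any $\alpha$, $\beta$, $\Omega$, or trap geometry.

A finite level shift, produced for instance by microwave dressing [20], can replace the constraint. Let $\Omega$ and $\beta$ be as in (i), let $E_*$ be the energy of the vortex, and let $-\alpha<\gamma<\beta$. Add the term $\Delta\int n_{\rm out}$ to (2), where $n_{\rm out}=|\psi_1|^2+|\psi_0|^2+|\psi_{-2}|^2$. The vortex is again the unique ground state, up to the remaining symmetries, if

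$$\Delta\ge\frac{4(\beta-\gamma)}{\alpha+\min(\gamma,0)}\,E_* . \tag{21}$$

To prove this, take a minimizer $\psi$ of the shifted energy. Its energy is at most $E_*$, so its chemical potential is at most $2E_*$. The operator $h-\Omega L_z$ is a magnetic kinetic energy plus a nonnegative potential. Evaluating the Gross-Pitaevskii equation at the maximum of $n$ therefore gives $[\alpha+\min(\gamma,0)]\,n\le2E_*$. The Cauchy-Schwarz inequality gives $|\Theta|^2\le4nn_{\rm out}$. Under (21) we thus have $\Delta\,n_{\rm out}\ge\frac12(\beta-\gamma)|\Theta|^2$. The unshifted energy of $\psi$ with $\gamma$ replaced by $\beta$ is then at most $E_*$, and (i) identifies $\psi$ with the vortex, oriented so that $n_{\rm out}=0$. For the rubidium ratios above, the prefactor of $E_*$ in (21) is about $0.06$.

In summary, we have proved that the 1/3-vortex is the unique ground state, up to symmetries, of the full five-component energy when $\beta>0$ is weak and $\gamma\ge\beta$. In two dimensions a frequency interval with this property exists at every strength of the density interaction. At weak coupling it is given by (12) for any aspect ratio. For $\gamma\le0$ the vortex is not the ground state, and the level shift (21) is sufficient to restore it. Our threshold $\beta_0$ depends on $\alpha$ and is not explicit, so we do not claim that it covers the particular parameters of Ref. [7]. The range $0<\gamma<\beta$ without a level shift remains open, as does the verification of (4) and (5) for strongly interacting three-dimensional clouds.

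---

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] C. V. Ciobanu, S.-K. Yip, and T.-L. Ho, Phys. Rev. A **61**, 033607 (2000); M. Koashi and M. Ueda, Phys. Rev. Lett. **84**, 1066 (2000).

[3] H. Mäkelä, Y. Zhang, and K.-A. Suominen, J. Phys. A **36**, 8555 (2003).

[4] G. W. Semenoff and F. Zhou, Phys. Rev. Lett. **98**, 100401 (2007).

[5] M. Kobayashi *et al.*, Phys. Rev. Lett. **103**, 115301 (2009); T. Mawson *et al.*, Phys. Rev. Lett. **123**, 140404 (2019).

[6] Y. Xiao *et al.*, Nat. Commun. **13**, 4635 (2022).

[7] J. A. M. Huhtamäki, T. P. Simula, M. Kobayashi, and K. Machida, Phys. Rev. A **80**, 051601(R) (2009).

[8] S. Gautam and S. K. Adhikari, Phys. Rev. A **93**, 013630 (2016).

[9] W. V. Pogosov, R. Kawate, T. Mizushima, and K. Machida, Phys. Rev. A **72**, 063605 (2005).

[10] R. Barnett *et al.*, Phys. Rev. Lett. **100**, 240405 (2008).

[11] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

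[12] J. Wei and M. Zhen, arXiv:2612.42815.

[13] N. D. Mermin, Phys. Rev. A **9**, 868 (1974).

[14] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, Cambridge, 2013).

[15] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, Cambridge, 1952).

[16] A. Ambrosetti and A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on* $\mathbb R^n$ (Birkhäuser, Basel, 2006).

[17] S. Bargi *et al.*, Phys. Rev. Lett. **98**, 130403 (2007).

[18] B. Baumgartner, H. Grosse, and A. Martin, Nucl. Phys. B **254**, 528 (1985).

[19] A. Widera *et al.*, New J. Phys. **8**, 152 (2006).

[20] F. Gerbier *et al.*, Phys. Rev. A **73**, 041602(R) (2006).
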